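# From KP/UC hierarchies to general isomonodromic deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuda derived five families of Painlevé equations, and later a class of Schlesinger systems with rank one residues, from the modified KP and UC hierarchies by homogeneity, periodicity and a specialization of the times. We determine exactly what this reduction produces for an arbitrary rational specialization. In particular, the Schlesinger systems of every spectral type and all Jimbo–Miwa–Ueno systems are reductions of the UC hierarchy. Conversely, their solutions come from formal τ-functions of the hierarchy, which we construct as determinants. We also derive the third Painlevé equations of types $D_7^{(1)}$ and $D_8^{(1)}$ from the KP hierarchy; the former was left open by Tsuda.

## 1 Introduction

Our purpose is to find all the isomonodromic systems given by similarity reduction of the KP hierarchy and of its extension, the UC hierarchy [T04]. Let us start with an example. Take a homogeneous solution $\tau_{m,n}(\boldsymbol x,\boldsymbol y)$ of the modified UC hierarchy with period $(\ell,\ell)$, and substitute
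$$nx_n=\sum_j\theta_jt_j^{\,n},\qquad ny_n=\sum_j\theta_jt_j^{-n}.$$
Tsuda showed that the wave functions then solve an $\ell\times\ell$ Fuchsian system in $z=k^\ell$, with exponents $(-\theta_j,0,\dots,0)$ at $z=t_j^{-\ell}$. Two points $t_j$ give the $P_{\rm VI}$-chain [T12], and more points give the systems $\mathcal G_{L,N}$ of [T14].

The zeros among these exponents have a simple cause. There are $\ell$ points of the $k$-plane above each pole, and the substitution uses only one of them. With $\zeta=e^{2\pi\sqrt{-1}/\ell}$, consider instead
$$nx_n=\sum_{j}\sum_{b=0}^{\ell-1}Q_{j,b}(n)(\zeta^bt_j)^n,\qquad ny_n=\sum_{j}\sum_{b=0}^{\ell-1}Q_{j,b}(-n)(\zeta^bt_j)^{-n},\tag{1.1}$$
where the $Q_{j,b}$ are arbitrary polynomials. We call this a *rational specialization*. For the KP hierarchy we omit $\boldsymbol y$ and allow finitely many $x_n$ to be changed freely. All the specializations in [T12, T14] are rational.

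Two questions arise: which equations appear, and which of their solutions? The second needs some care. An entire homogeneous τ-function has integer degree, so by (3.2) below it cannot give generic exponents. We therefore use *local solutions*. These are power series at the specialized point which satisfy the hierarchy in Miwa variables, the form in which it is used in [T14]. The terms in the following theorem are defined in Sects. 2 and 3.

**Theorem 1.1.** *Let $\ell\ge2$.*

*(i) Let $\xi$ be a family of rational specializations. Every regular, homogeneous and periodic local solution of the modified UC or KP hierarchy yields an $\ell\times\ell$ isomonodromic family of type $\xi$. Conversely, every family of type $\xi$ arises in this way, up to a gauge transformation independent of $z$.*

*(ii) The Schlesinger systems of every spectral type and all Jimbo–Miwa–Ueno (JMU) systems of rank $\ell$ are similarity reductions of the modified UC hierarchy with period $(\ell,\ell)$. Every solution of a JMU system is obtained, and so is every solution of a Schlesinger system with diagonalizable non-resonant residues.*

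*(iii) The equations $P_{\rm III}(D_7^{(1)})$ and $P_{\rm III}(D_8^{(1)})$ are obtained from the modified KP hierarchy with periods $3$ and $4$, on the invariant loci (6.3). All their solutions are obtained.*

**Table 1.** Reductions obtained in this paper

| Hierarchy, period | Specialization | Nonlinear system | Ref. |
|---|---|---|---|
| UC, $(\ell,\ell)$ | (1.1), $Q_{j,b}$ constant | Schlesinger, any spectral type | Sect. 5.1 |
| UC, $(\ell,\ell)$ | (1.1) | JMU, any Poincaré ranks | Sect. 5.2 |
| KP, $3$ | $nx_n=a+s\delta_{n,1}$ | $P_{\rm III}(D_7^{(1)})$ | Sect. 6 |
| KP, $4$ | $nx_n=a+s\delta_{n,1}$ | $P_{\rm III}(D_8^{(1)})$ | Sect. 6 |

The method has three further consequences.

- (Lax formalism.) One residue formula gives the Lax matrices of all these reductions.
- (τ-function.) The UC τ-function restricts to the JMU τ-function, up to an explicit factor.
- (Ramification.) A system with any number of ramified singularities is contained in a UC reduction of larger period.

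**Remark 1.2.** The closest earlier results are [T12, T14], which treat particular specializations and do not prove a converse. The derivation of the $D_7^{(1)}$ equation is posed as an open problem in [T12, Sect. 3.2]. Drinfeld–Sokolov hierarchies give further isomonodromic systems, for which the Lie algebra and its Heisenberg subalgebra are chosen case by case; see [FS, LWZ]. Recently Suzuki [Su] reached the spectral type $31,22,211,1111$ in that way and set a complete correspondence as a goal. The link between isomonodromy and *multi-component* hierarchies is classical [JM]. Murata [Mu] treated rank two by adding times to the two-component KP hierarchy, and announced an extension to general rational equations. What is new here is that Tsuda's own hierarchies and reduction conditions suffice, together with the exact description of the outcome.

**Remark 1.3.** Several of our tools are known. The identities of Lemma 2.2 are of the kind satisfied by the kernels in [BBE]. The determinant in Sect. 4 is an algebraic, multi-point version of that of Segal and Wilson [SW]; compare [CGL]. Miwa shifts appear as Schlesinger transformations in, for instance, [BR].

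Section 2 introduces local solutions and their linear equations. Sections 3 and 4 prove the two halves of Theorem 1.1(i). Sections 5 and 6 prove (ii) and (iii).

## 2 KP/UC hierarchies at a rational specialization

### 2.1 Rational specializations

Let $P\subset\mathbb P^1\setminus\{0\}$ be a non-empty finite set stable under $k\mapsto\zeta k$. We speak of the *KP case* if $\infty\in P$ and of the *UC case* otherwise. Put $\bar P=P\cup\{0,\infty\}$, and call the points of $\bar P\setminus P$ *passive*. The local coordinates are $k_p=k-p$ and $k_\infty=1/k$.

Consider
$$\xi(k)=\sum_{p\in P}q_p(1/k_p)-\sum_{p\in P\setminus\{\infty\}}a_p\log(1-k/p),\qquad \xi(0)=0,$$
where the $q_p$ are polynomials. The rational function $\eta=k\,\partial_k\xi$ determines the times by
$$\eta=\sum_{n\ge1}nx_nk^n\ \text{ at }0,\qquad \eta=\eta(\infty)-\sum_{n\ge1}ny_nk^{-n}\ \text{ at }\infty,$$
the second expansion being used only in the UC case. Expanding $(k\partial_k)^j\frac{tk}{1-tk}$ at $0$ and $\infty$, we see that these are precisely the rational specializations.

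In a *family* $\xi=\xi(\boldsymbol s;k)$, the $q_p$ and the finite points $p$ depend holomorphically on $\boldsymbol s=(s_\alpha)$. The $a_p$ are constant, and $P$ remains stable under $\zeta$. A superscript $0$ indicates the value at $\boldsymbol s=0$. The symbol $P$ refers to $\boldsymbol s=0$ unless we write $p(\boldsymbol s)$.

### 2.2 Local solutions

Let $\mathcal A$ be the ring of rational functions of $k$ with poles in $\bar P$. For a finite-dimensional commutative local $\mathbb C$-algebra $R$, put $\bar G(R)=(\mathcal A\otimes R)^\times/R^\times$. Its elements are uniquely of the form
$$g=g_0\exp\sum_{p\in\bar P,\ j\ge1}u_{p,j}k_p^{-j},\qquad g_0=\prod_{p\in\bar P\setminus\{\infty\}}(k-p)^{n_p},$$
with $n_p\in\mathbb Z$ and finitely many non-zero $u_{p,j}$, all nilpotent. Let $G(R)$ be the subgroup on which $u_{p,j}=0$ for passive $p$. Power series rings are allowed as $R$ by passing to the limit.

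Up to constant factors, $g\in G(R)$ has expansions
$$g=k^m\exp\sum_j x_j(g)k^j\ \text{ at }0,\qquad g=k^{-n}\exp\sum_j y_j(g)k^{-j}\ \text{ at }\infty\ \text{(UC case)}.$$
We call $(m,n)$ the *site* of $g$. In the KP case $n$ and $\boldsymbol y$ are dropped throughout.

Put $e_\lambda=1-k/\lambda$, with $e_0=k$ and $e_\infty=1$. We call $\lambda$ *admissible* if it is a passive point or if $k_p(\lambda)$ is nilpotent for some $p\in P$. Then $e_\lambda\in G(R)$. For $\lambda=1/t$, multiplication by $e_\lambda$ is the Miwa shift of $(\boldsymbol x,\boldsymbol y)$ by $-([t],[t^{-1}])$ together with $n\mapsto n-1$. Here $[t]=(t,t^2/2,\dots)$.

Given a solution of the modified hierarchy, set
$$\tau(g)=\tau_{m,n}\bigl(\boldsymbol x^0+\boldsymbol x(g),\ \boldsymbol y^0+\boldsymbol y(g)\bigr).\tag{2.1}$$
The three-term equations of the hierarchy ([Mi], [T12, Sect. 2.3], [T14, Sect. 2]) then take the single form
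$$(\lambda_1-\lambda_2)(\lambda_3-\lambda_4)\,\tau(ge_{\lambda_1}e_{\lambda_2})\,\tau(ge_{\lambda_3}e_{\lambda_4})+(\text{cyclic in }1,2,3)=0.\tag{2.2}$$
Each $\lambda_i$ occurs once in each coefficient, so near $\infty$ the differences can be read in homogeneous coordinates. For example, the points $(1/t,1/s,0,\infty)$ give the first equation in [T12, Sect. 6.2].

**Definition 2.1.** A *local solution* is a collection of formal power series in the $u_{p,j}$ $(p\in P)$, one for each $g_0$, such that the resulting function $\tau:G(R)\to R$ satisfies (2.2) for all admissible $\lambda_i$.

For $\varphi\in\mathcal A\otimes R$ with poles only in $P$, define $\partial_\varphi$ by
$$\tau(g(1+\epsilon\varphi))=\tau(g)+\epsilon\,\partial_\varphi\tau(g),\qquad\epsilon^2=0.$$
It is linear in $\varphi$ and vanishes for constant $\varphi$. Under (2.1), the Euler operator $E=\sum n(x_n\partial_{x_n}-y_n\partial_{y_n})$ becomes
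$$E\tau(g)=\partial_\varphi\tau(g)\quad\text{with}\quad\varphi=\eta^0+kg'/g.$$
We call a local solution

- *periodic* if $\tau(k^\ell g)=\tau(g)$;
- *homogeneous* if $E\tau(g)=(d_m+d'_n)\tau(g)$ at each site $(m,n)$, for $\ell$-periodic sequences $d,d'$ (with $d'=0$ in the KP case);
- *regular* if $\tau(k^i)\ne0$ for all $i$.

The first two are the reduction conditions of [T12], where the degrees $d_{m,n}$ split in this way by the balancing condition. Only the values of $\tau_{m,n}$ reached by (2.1) enter the reduced equations. Regularity says that the wave functions are defined.

### 2.3 Preliminaries for Sect. 3: linear equations

Let $\tau$ be regular and periodic, and take $g$ with $g_0=1$. Put
$$\chi_i(\lambda)=\frac{\tau(k^ige_\lambda)}{\tau(k^ig)},\qquad \chi_i^*(\mu)=\frac{\tau(k^ig/e_\mu)}{\tau(k^ig)},\qquad S_i(\lambda,\mu)=\frac{\tau(k^ige_\lambda/e_\mu)}{\tau(k^ig)}.$$
These are $\ell$-periodic in $i$. Below, $\lambda$ and $\mu$ are formal variables near points of $P$, and $\lambda=0$ is also allowed.

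**Lemma 2.2.** *We have*
$$S_i(\lambda,\mu)\sum_{r=0}^{\ell-1}(\lambda/\mu)^r=\sum_{r=0}^{\ell-1}(\lambda/\mu)^r\chi_{i+r}(\lambda)\chi^*_{i+r+1}(\mu),\tag{2.3}$$
$$(\lambda-\mu)\,\partial_{1/(k-\mu)}\chi_i(\lambda)+\chi_i(\lambda)=\chi_i(\mu)S_i(\lambda,\mu).\tag{2.4}$$

*Proof.* Put $\gamma=k^ig$ and $h=e_\nu/e_\mu$. Equation (2.2) for the points $(\lambda,\mu,\nu,\infty)$, with $\gamma/e_\mu$ in place of $g$, reads
$$(\lambda-\nu)\tau(\gamma he_\lambda)\tau(\gamma)=(\lambda-\mu)\tau(\gamma e_\lambda)\tau(\gamma h)+(\mu-\nu)\tau(\gamma e_\nu)\tau(\gamma e_\lambda/e_\mu).$$
For $\nu=0$ it gives $\lambda S_{i+1}-\mu S_i=(\lambda-\mu)\chi_i(\lambda)\chi^*_{i+1}(\mu)$. Replace $i$ by $i+r$, multiply by $(\lambda/\mu)^r$ and sum over a period. The left side telescopes, and cancelling $\lambda-\mu$ gives (2.3).

For $\nu=\mu-\epsilon$ we have $h=1+\epsilon/(k-\mu)$. Dividing by $\tau(\gamma)\tau(\gamma h)$ and taking the coefficient of $\epsilon$ gives (2.4). □

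Put $v_i(\lambda)=\lambda^i\chi_i(\lambda)$ and $z=\lambda^\ell$, so that $v_{i+\ell}=zv_i$. Let $v={}^{\rm T}(v_0,\dots,v_{\ell-1})$. Write $\varphi_\infty=\varphi(\infty)$ in the UC case and $\varphi_\infty=0$ in the KP case.

**Lemma 2.3.** *If $\varphi$ has poles only in $P$, then $(\partial_\varphi+\varphi(\lambda))v=M_\varphi(z)v$, where*
$$(M_\varphi v)_i=\varphi_\infty v_i+\sum_{r=0}^{\ell-1}c_{i,r}(z)v_{i+r},\qquad c_{i,r}(z)=\sum_{p\in P}\operatorname*{Res}_{\mu=p}\frac{\varphi(\mu)\mu^{\ell-1-r}\chi_i(\mu)\chi^*_{i+r+1}(\mu)}{z-\mu^\ell}\,d\mu.$$
*The matrix $M_\varphi$ is rational in $z$, with poles only at the images of the poles of $\varphi$. It is upper triangular at $z=0$. In the UC case it is finite and lower triangular at $z=\infty$.*

*Proof.* Partial fractions give
$$\varphi(k)-\varphi_\infty=\sum_{p\in P}\operatorname*{Res}_{\mu=p}\frac{\varphi(\mu)\,d\mu}{k-\mu},$$
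where we expand in $\mu$ first. Multiply (2.4) by $\varphi(\mu)/(\lambda-\mu)$, insert (2.3) and take these residues. We obtain
$$(\partial_\varphi+\varphi(\lambda)-\varphi_\infty)\chi_i(\lambda)=\sum_rc_{i,r}(z)\lambda^r\chi_{i+r}(\lambda),\tag{2.5}$$
which is the asserted formula.

A finite $p$ contributes to $c_{i,r}$ a polynomial in $1/(z-p^\ell)$ without constant term, and $p=\infty$ contributes a polynomial in $z$. The $(i,j)$ entry of $M_\varphi-\varphi_\infty I$ is $c_{i,j-i}$ for $j\ge i$ and $zc_{i,j+\ell-i}$ for $j<i$. The remaining claims follow. □

## 3 From KP/UC hierarchies to isomonodromic deformations

### 3.1 Similarity reduction and Lax formalism

We consider $\ell\times\ell$ systems with coefficients in $\mathbb C[[\boldsymbol s]]$,
$$\frac{\partial\Psi}{\partial z}=A\Psi,\qquad \frac{\partial\Psi}{\partial s_\alpha}=B_\alpha\Psi.\tag{3.1}$$
The case of no parameters is included.

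**Definition 3.1.** The system (3.1) is an *isomonodromic family of type $\xi$* if the following hold.

(a) $zA$ and $B_\alpha$ are rational in $z$, and their poles on $\mathbb P^1$ lie among the $p(\boldsymbol s)^\ell$, $p\in P$.

(b) At each $p\in P$ there is a formal vector solution $v(k)e^{\xi(k)}$ of (3.1), with $z=k^\ell$. For finite $p$, the vector $v$ is a power series in $k_p$ and $\boldsymbol s$, and the $\ell$ vectors $v(\zeta^bp)$ are independent at $\boldsymbol s=0$. For $p=\infty$, we have $v_i=k^i(1+O(1/k))$.

(c) At $\boldsymbol s=0$, the value of $zA$ at $z=0$ is upper triangular with trace $(\ell-1)/2$. In the UC case its value at $z=\infty$ is lower triangular.

At a finite pole $z_j$, condition (b) says that there is a formal fundamental solution
$$\hat\Psi e^{T},\qquad \hat\Psi\ \text{an invertible power series in }z-z_j,\tag{$*$}$$
where $T$ is diagonal. Each entry of $T$ is a polynomial in $1/(z-z_j)$ plus a constant multiple of $\log(z-z_j)$. The $\ell$ entries are the singular parts of $\xi$ at the $\ell$ points above $z_j$, so *every such $T$ occurs for some $\xi$*. Condition (b) also implies that (3.1) is integrable.

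**Theorem 3.2.** *Let $\tau$ be a regular, homogeneous and periodic local solution, and form $v$ with $g=e^{\xi-\xi^0}$. Then $\Psi=ve^{\xi}$ solves a family of type $\xi$, namely*
$$\ell zA=M_\eta+\operatorname{diag}(i+\delta_i)_{0\le i<\ell},\qquad B_\alpha=M_{\partial\xi/\partial s_\alpha},\qquad \delta_i=d'_{-i}-d'_{-i-1}.$$
*The exponents at $z=0$ are*
$$\rho_i=(d_{i+1}-d_i+i)/\ell.\tag{3.2}$$

*Proof.* The $a_p$ are constant, so $g\in G(\mathbb C[[\boldsymbol s]])$ and $g_0=1$. The chain rule gives $\partial v/\partial s_\alpha=\partial_\varphi v$ with $\varphi=\partial\xi/\partial s_\alpha$. Lemma 2.3 therefore gives the second equation of (3.1).

Next, $\eta^0+kg'/g=\eta$ and $k\partial_k\log e_\lambda=-\lambda\partial_\lambda\log e_\lambda$. Hence $E$ acts on $\tau(k^ig)$ as $\partial_\eta$, and on $\tau(k^ige_\lambda)$ as $\partial_\eta-\lambda\partial_\lambda$. The two sites are $(i,-i)$ and $(i,-i-1)$. Homogeneity thus gives
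$$\lambda\partial_\lambda\chi_i=\partial_\eta\chi_i+\delta_i\chi_i.$$
Together with Lemma 2.3 this is the first equation of (3.1). The same lemma gives (a) and the triangularity in (c).

Put $\lambda=0$ and $\varphi=\eta$ in (2.5). Since $\eta(0)=0$ and $\chi_i(0)=\tau(k^{i+1}g)/\tau(k^ig)$, the $i$th diagonal entry of $M_\eta(0)$ is
$$\partial_\eta\log\chi_i(0)=d_{i+1}-d_i-\delta_i.$$
This proves (3.2), and the trace condition follows from the periodicity of $d$.

It remains to check (b). Put $v^*_r(\mu)=\mu^{-r}\chi^*_{r+1}(\mu)$. As $S_0(\mu,\mu)=1$, equation (2.3) with $\lambda=\zeta^b\mu$ gives
$$\sum_{r=0}^{\ell-1}v_r^*(\mu)v_r(\zeta^b\mu)=\ell\,\delta_{b,0}\qquad(0\le b<\ell).\tag{3.3}$$
Hence the vectors $v(\zeta^bp)$ are independent. At $p=\infty$ we have $\chi_i(\infty)=1$, since $e_\infty=1$. □

### 3.2 The τ-function

In the UC case let
$$\omega=-\sum_j\operatorname*{Res}_{z=z_j}\operatorname{tr}\bigl(\hat\Psi^{-1}\partial_z\hat\Psi\;d_{\boldsymbol s}T\bigr)\,dz$$
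be the one-form of [JMU] for this family. Let $\omega_{\rm triv}$ be the same form for the solution $\tau\equiv1$. That solution has $v_i=k^i$, so $\omega_{\rm triv}$ is explicit in $\xi$.

**Proposition 3.3.** $d_{\boldsymbol s}\log\tau(e^{\xi-\xi^0})=\omega-\omega_{\rm triv}$.

*Proof.* We have $S_0(\mu-\epsilon,\mu)=1+\epsilon\,\partial_{1/(k-\mu)}\log\tau$. By partial fractions,
$$d_{\boldsymbol s}\log\tau=-\sum_{p\in P}\operatorname*{Res}_{\mu=p}\ d_{\boldsymbol s}\xi(\mu)\,\partial_\lambda S_0|_{\lambda=\mu}\,d\mu.$$
By (2.3),
$$\partial_\lambda S_0|_{\lambda=\mu}=\frac1\ell\sum_rv_r^*\,\partial_\mu v_r-\frac{\ell-1}{2\mu}.$$
Let $V$ have the columns $v(\zeta^b\mu)$. By (3.3), the first term is the diagonal entry of $V^{-1}\partial_\mu V$ belonging to $p$. The subtracted term is the same entry for $\tau\equiv1$. The diagonal factor converting $V$ into $\hat\Psi$ is the same for both solutions, so it cancels. Finally, $d_{\boldsymbol s}\xi$ and $d_{\boldsymbol s}T$ have the same principal parts. □

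In particular, the restricted τ-function converges whenever the coefficients of $\hat\Psi$ are holomorphic in $\boldsymbol s$.

## 4 From isomonodromic deformations to KP/UC hierarchies

### 4.1 A determinant solution

Let
$$H=\bigoplus_{p\in\bar P}\mathbb C((k_p)),\qquad H_+=k^{-1}\mathbb C[[k^{-1}]]\oplus\bigoplus_{p\ne\infty}\mathbb C[[k_p]].$$
We extend scalars to $R$ without changing the notation. Partial fractions give $H=\mathcal A\oplus H_+$. For $g\in\bar G(R)$ we have $g\mathcal A=\mathcal A$, and hence $H=\mathcal A\oplus gH_+$. Let $\pi_g:H\to\mathcal A$ be the corresponding projection.

Let $W$ be a complement of $H_+$ defined over $\mathbb C$, and let $\iota_W:\mathcal A\to W$ be the inverse of $\pi_1|_W$. The map $\iota_W-1$ takes values in $H_+$, and $H_+/(H_+\cap gH_+)$ is finitely generated. So $\pi_g\iota_W-1$ has finite rank, and we may define
$$\tau_W(g)=\det(\pi_g\iota_W).$$
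This is compatible with homomorphisms of $R$, so it is given by formal power series in the $u_{p,j}$.

**Lemma 4.1.** *(1) $\tau_W$ satisfies (2.2).*

*(2) $\tau_W(e_\lambda)=\iota_W(1)(\lambda)$ for $\lambda$ near a point of $P$.*

*(3) Let $h\in\bar G(\mathbb C)$, and suppose $W$ is also a complement of $hH_+$. Then $\tau_W(h)\ne0$ and $\tau_W(hg)=\tau_W(h)\,\tau_{h^{-1}W}(g)$.*

*Proof.* (1) Choose $c\notin\bar P$, use the coordinate $w=1/(k-c)$, and multiply $H$ by $k-c$. Then all points of $\bar P$ are finite, $H_+$ consists of all Taylor series at these points, and $\mathcal A$ consists of functions vanishing at $w=\infty$. Equation (2.2) is invariant under this change of coordinate.

There are monic polynomials $\alpha,\beta$ in $w$, of degrees $N-2$ and $N$ and independent of $\lambda,\mu$, such that
$$h:=ge_\lambda e_\mu=\alpha\cdot(w-w_\lambda)(w-w_\mu)/\beta.$$
For $f\in\beta^{-1}H_+$, the projection $\pi_hf$ is $\beta^{-1}$ times the remainder of $\beta f$ modulo the numerator of $h$. Therefore $\tau_W(h)$ is the determinant of the map
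$$\rho\ \longmapsto\ \text{remainder of }\beta\,\iota_W(\rho/\beta)$$
on polynomials $\rho$ of degree less than $N$.

Write $\beta\,\iota_W(\rho/\beta)=r_\rho+\alpha Q_\rho$ with $\deg r_\rho<N-2$ and $Q_\rho\in H_+$. Then $(w_\mu-w_\lambda)\tau_W(h)$ is an $N\times N$ determinant with columns indexed by $\rho=1,w,\dots,w^{N-1}$. Its first $N-2$ rows are the coefficients of $r_\rho$, and its last two are $Q_\rho(w_\lambda)$ and $Q_\rho(w_\mu)$. The three-term Plücker relation for these determinants is (2.2).

(2) For $f\in H_+$, the projection $\pi_{e_\lambda}f$ is the constant $f(\lambda)$. So $\pi_{e_\lambda}\iota_W-1$ takes values in the constants, and the determinant is $\iota_W(1)(\lambda)$.

(3) The map $\pi_h\iota_W$ is bijective, so its determinant is non-zero. We have $\pi_{hg}=h\pi_gh^{-1}$ and $\iota_W(\pi_h\iota_W)^{-1}=h\,\iota_{h^{-1}W}\,h^{-1}$. Hence
$$\pi_{hg}\iota_W=h(\pi_g\iota_{h^{-1}W})h^{-1}\cdot\pi_h\iota_W,$$
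and we take determinants. □

### 4.2 Construction of a homogeneous periodic solution

**Theorem 4.2.** *Let $(A,B_\alpha)$ be a family of type $\xi$, with formal solutions $v$. There is a regular, homogeneous and periodic local solution whose wave vector is $C(\boldsymbol s)v$, where $C$ is independent of $z$ and $C(0)=I$.*

*Proof.* In Steps 1 and 2 we put $\boldsymbol s=0$.

*Step 1: the solution and its periodicity.* Regard $v_i$ as an element of $H$, giving it the component $k^i$ at each passive point. Put $v_{i+\ell}=zv_i$. Let $\mathcal B$, $K$ and $K_+$ be the subspaces of $\mathcal A$, $H$ and $H_+$ consisting of functions of $z$. Then $K=\mathcal B\oplus K_+$. Checking one fibre of $k\mapsto z$ at a time and using (b), we find for every $j$ that
$$H=\bigoplus_{i=j}^{j+\ell-1}Kv_i,\qquad k^jH_+=\bigoplus_{i=j}^{j+\ell-1}K_+v_i.$$
So $W=\bigoplus_{i=0}^{\ell-1}\mathcal Bv_i$ is a complement of every $k^jH_+$, and $k^\ell W=W$.

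By Lemma 4.1, the restriction of $\tau_W$ to $G$ is a regular local solution. The element $k^{-i}v_i$ lies in $k^{-i}W$ and in $1+H_+$, so it equals $\iota_{k^{-i}W}(1)$. Parts (2) and (3) of the lemma now give
$$\tau_W(k^ie_\lambda)/\tau_W(k^i)=\lambda^{-i}v_i(\lambda).$$
Thus the wave vector at $\boldsymbol s=0$ is the given one.

Part (3) also gives $\tau_W(k^\ell g)=c\,\tau_W(g)$ with $c=\tau_W(k^\ell)\neq0$. Put $\tau(g)=c^{-m/\ell}\tau_W(g)$, where $m$ is the order of $g$ at $0$. This factor changes neither (2.2) nor the wave vector, and $\tau$ is periodic.

*Step 2: homogeneity.* Let $\mathcal D_0=k\partial_k+\eta^0$, and define $\mathcal D$ on $H$ by
$$\mathcal D(rv_i)=\ell z\Bigl(\frac{dr}{dz}v_i+r\,(Av)_i\Bigr)\qquad(r\in K,\ 0\le i<\ell).$$
The operator $\mathcal D_0$ preserves $\mathcal A$, and by (a) the operator $\mathcal D$ preserves $W$. Their difference $\mathcal N=\mathcal D-\mathcal D_0$ is $K$-linear. By (b), it vanishes on the components at $P$. By (c), it preserves the filtration by order at each passive point. At $0$ it satisfies
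$$\mathcal Nk^i=(\ell\rho_i-i)k^i+O(k^{i+1})\qquad(0\le i<\ell),$$
where the $\rho_i$ are the diagonal entries of $zA|_{z=0}$. In particular $\mathcal N$ preserves $gH_+$ for every $g\in G(R)$.

Put $U_0=1+\epsilon\mathcal D_0$, $U=1+\epsilon\mathcal D$ and $\tilde g=U_0g$, and write $\iota=\iota_W$. By the definition of $E$,
$$\tau_W(\tilde g)=\tau_W(g)+\epsilon E\tau_W(g).$$
We have $U_0(gH_+)=\tilde gH_+$, so $\pi_{\tilde g}=U_0\pi_gU_0^{-1}$, and also $U_0^{-1}=(1+\epsilon\mathcal N)U^{-1}$. Since $U$ preserves $W$, we can write $U^{-1}\iota=\iota Z$ with an automorphism $Z$ of $\mathcal A$. Since $\mathcal N$ preserves $gH_+$, we have $\pi_g(1+\epsilon\mathcal N)=C_g\pi_g$ with $C_g=1+\epsilon\pi_g\mathcal N|_{\mathcal A}$. Therefore
$$\pi_{\tilde g}\iota=U_0C_g(\pi_g\iota)Z.$$
Eliminating $Z$ by means of the case $g=1$, we get
$$\pi_{\tilde g}\iota=U_0(C_gC_1^{-1})U_0^{-1}\cdot(U_0C_1)(\pi_g\iota)(U_0C_1)^{-1}\cdot\pi_{\tilde1}\iota.$$
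Each of the three factors differs from the identity by an operator of finite rank. Taking determinants gives
$$E\tau_W(g)=\bigl(E\tau_W(1)+\operatorname{tr}(\pi_g-\pi_1)\mathcal N\bigr)\,\tau_W(g).\tag{4.1}$$

To compute the trace, put $L_{\pm}=\bigoplus_pk_p^{\mp N}R[[k_p]]$, with $N$ so large that $H_+$ and $gH_+$ lie between $L_-$ and $L_+$. The operator $(\pi_g-\pi_1)\mathcal N$ kills $L_-$ and takes values in $\mathcal A\cap L_+$. So its trace can be computed on $L_+/L_-$. There $1-\pi_g$ is a projection onto the $\mathcal N$-stable summand $gH_+/L_-$. The trace is consequently
$$\operatorname{tr}(\mathcal N\,|\,H_+/L_-)-\operatorname{tr}(\mathcal N\,|\,gH_+/L_-).$$
Only passive points contribute, so it depends only on the site of $g$.

Hence the factor in (4.1) has the form $d_m+d'_n$. The increments of $d$ and $d'$ are $\ell$-periodic because $\mathcal N$ is $K$-linear, and $d_{i+1}-d_i=\ell\rho_i-i$ for $0\le i<\ell$. The trace condition in (c) makes $d$ periodic. In the UC case, comparing $g=1$ with $g=k^\ell$ then shows that $d'$ is periodic. So $\tau$ is homogeneous.

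*Step 3: the deformation.* Let $\tilde v$ and $\tilde B_\alpha$ be attached to $\tau$ by Theorem 3.2. Above each point $z_j$ of the image of $P$ there is a unique matrix $C_j$ with $\tilde v=C_jv$. It is a power series in $\boldsymbol s$ and the local coordinate at $z_j$, and
$$C_j|_{\boldsymbol s=0}=I,\qquad \partial C_j/\partial s_\alpha=\tilde B_\alpha C_j-C_jB_\alpha.$$
Suppose that, modulo $(\boldsymbol s)^N$, all $C_j$ equal one matrix independent of $z$. To that order the right side is a single rational function of $z$. It is regular at each $z_j$ because the left side is, and it is regular elsewhere by (a). So it is independent of $z$, and the supposition holds modulo $(\boldsymbol s)^{N+1}$. Induction completes the proof. □

Theorems 3.2 and 4.2 prove Theorem 1.1(i).

## 5 From UC hierarchy to Schlesinger and JMU systems

Solutions of the nonlinear systems are considered locally, near a point where they are holomorphic. We allow the usual changes that do not alter a solution: a Möbius transformation of $z$, a scalar twist $\Psi\mapsto z^c\Psi$, and a gauge transformation independent of $z$.

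### 5.1 Schlesinger systems

Take constants $Q_{j,b}=\theta_{j,b}$ in (1.1), and put $z_j=t_j^{-\ell}$ for $1\le j\le N$ and $z_0=0$.

**Theorem 5.1.** *The reduction gives a solution of the Schlesinger system for*
$$A=\sum_{j=0}^N\frac{A_j}{z-z_j},\qquad A_j\sim-\operatorname{diag}(\theta_{j,0},\dots,\theta_{j,\ell-1})\quad(j\ge1).$$
*Conversely, suppose that all $A_j$ are diagonalizable, and that for $j\ge1$ no two eigenvalues of $A_j$ differ by a non-zero integer. Then every such solution is obtained.*

*Proof.* Put $B=\sum B_\alpha ds_\alpha$. By $(*)$, the principal parts of $A\,dz$ and $B$ at $z_j$ are those of $\hat\Psi\,\partial_zT\,\hat\Psi^{-1}dz$ and $\hat\Psi\,d_{\boldsymbol s}T\,\hat\Psi^{-1}$. So $A$ has the stated form, and
$$B=B|_{z=\infty}-\sum_{j\ge1}\frac{A_j\,dz_j}{z-z_j}.$$
By integrability $B|_{z=\infty}$ is flat, so a gauge transformation removes it. The integrability condition is then the Schlesinger system. Its right side is holomorphic, so the formal solution converges.

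Conversely, a solution of the Schlesinger system gives a family satisfying (a). By non-resonance, the $z$-equation has at $z_j$ a solution $\hat\Psi(z-z_j)^{\Theta_j}$, holomorphic in $\boldsymbol s$, with $\Theta_j$ constant and diagonal. Take the solution of the full system (3.1) that agrees with it at $\boldsymbol s=0$. The monodromy of this solution is constant. So the two differ by a right factor commuting with $e^{2\pi\sqrt{-1}\Theta_j}$, and hence with $\Theta_j$. This proves (b).

For (c), normalize $\operatorname{tr}A_0$ by a twist, and choose a complete flag invariant under the residue at $\infty$. By the exchange lemma, an eigenbasis of $A_0$ can be ordered so that its flag is opposite to that one. In a basis adapted to both flags (c) holds. Now apply Theorem 4.2. □

**Example 5.2.** The conjugacy classes of the residues at $0$ and $\infty$ are first integrals. Let $\ell=4$ and $N=2$. The weights $(\theta,0,0,0)$ and $(\theta',\theta',0,0)$, with classes $22$ and $1111$, give the Sasano system. The weights $(\theta,\theta,0,0)$ and $(\theta',\theta',0,0)$, with classes $22$ and $211$, give the matrix Painlevé system. See [KNS] for these spectral types. When exponents at $0$ or $\infty$ repeat, the reduction carries in addition an invariant flag, which moves by a linear equation.

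### 5.2 Irregular singularities

A JMU system deforms a rational connection whose leading coefficient at each pole has distinct eigenvalues, distinct modulo $\mathbb Z$ at simple poles. We use the following facts from [JMU, Sect. 3]. The form $B$ is rational, with poles only at the singular points, and its principal parts are those of $\hat\Psi\,d_{\boldsymbol s}T\,\hat\Psi^{-1}$. The JMU equations are the integrability condition of (3.1). Along each of their solutions, the suitably normalized formal solutions $(*)$ solve all of (3.1).

**Theorem 5.3.** *Every solution of every JMU system of rank $\ell$ is a similarity reduction of the modified UC hierarchy with period $(\ell,\ell)$, at a specialization (1.1). The same holds for any family (3.1) that has formal solutions $(*)$ at all its poles, even if leading eigenvalues repeat.*

*Proof.* Make $0$ and $\infty$ ordinary points by a Möbius transformation, and twist by $z^{(\ell-1)/(2\ell)}$. Then $zA$ is scalar at $0$ and $\infty$, so (a) and (c) hold. Choose $\xi$ with the singular parts prescribed by the matrices $T$. Then (b) holds, and Theorem 4.2 applies. □

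In the other direction, Theorem 3.2 gives a form $B$ with the principal parts just described. After removing $B|_{z=\infty}$ as above, the reduced equations are the JMU equations, with possible fixed simple poles at $0$ and $\infty$. This completes the proof of Theorem 1.1(ii).

### 5.3 Ramified singularities

Let $d\Psi=\Omega\Psi$ be an integrable $r\times r$ system, rational in $X$ and holomorphic in $\boldsymbol s$. Suppose its poles are distinct finite points $c_1(\boldsymbol s),\dots,c_M(\boldsymbol s)$. At each $c_j$ assume a formal solution as in $(*)$, but in the variable $(X-c_j)^{1/N}$ and with $\hat\Psi$ only an invertible Laurent series. Let $X_1,\dots,X_M$ be the roots of $\prod_j(X-c_j)=z^N$, and form the block matrix
$$Y(z)=\bigl(X_j^{\,i-1}\Psi(X_j)\bigr)_{1\le i,j\le M}.$$
Its first block row contains $\Psi$.

**Proposition 5.4.** *Near a generic $\boldsymbol s$, and up to a gauge transformation rational in $z$, the system satisfied by $Y$ is a reduction of the modified UC hierarchy with $\ell=rM$.*

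*Proof.* The form $dY\cdot Y^{-1}$ is symmetric in the $X_j$, so it is rational in $z$. Its poles are at $0$, at $\infty$ and at the finite branch points of the $X_j$. Near a generic $\boldsymbol s$ the branch points are distinct holomorphic functions of $\boldsymbol s$.

At $z=0$, the function $(X_j-c_j)^{1/N}$ is a local coordinate. At the other poles, $\Psi$ is holomorphic at the corresponding values of $X$. There $Y^{\pm1}$ has moderate growth, and the monodromy is a constant permutation matrix, which we diagonalize. So at every pole we have a formal solution $\hat Ye^T$ with $T$ as in $(*)$ and $\hat Y$ an invertible Laurent series.

Let $\mathcal E$ be the vector bundle of row vectors $f(z)$ such that every $f\hat Y$ is regular. At one pole $z_*$ we may multiply the columns of $\hat Y$ by integer powers of the local coordinate, compensating in $T$. Start with powers so large that $H^1(\mathcal E(-1))=0$.

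If $\mathcal E(-1)$ has a non-zero section, then by division it has one that does not vanish at $z_*$. Lower the power in a column where this section does not vanish. Then $\dim H^0$ drops by one and $H^1$ remains zero. Repeating this, we reach $H^0=H^1=0$. So $\mathcal E$ is trivial at the base point, and hence for nearby $\boldsymbol s$.

A basis of global sections of $\mathcal E$ is a rational gauge matrix that brings all the formal solutions to the form $(*)$ and creates no new poles. Theorem 5.3 now applies. □

Formal solutions with nilpotent logarithmic terms are not covered, except at the two regular singular points $z=0,\infty$ of Theorem 4.2.

## 6 From KP hierarchy to Painlevé III of types $D_7^{(1)}$ and $D_8^{(1)}$

### 6.1 Completeness of the $P_{\rm III}$-chain

Take $\xi=sk-a\log(1-k)$ and $P=\{\zeta^b\}\cup\{\infty\}$, with $s$ near some $s_0\ne0$. Assuming $\chi_n(1)$ invertible, put
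$$f_n=\frac{\chi_n(1)}{\chi_{n-1}(1)},\qquad h_n=a\chi_{n-1}(1)\chi_n^*(1),\qquad \alpha_n=d_{n-1}-2d_n+d_{n+1}+1,\qquad D=s\frac{d}{ds}.$$
In the notation of [T12], $h_n=ag_n$. By [T12, Sect. 3.1], these functions satisfy the $P_{\rm III}$-chain (see also [ASY])
$$D\log f_n=J_n-J_{n+1}+\alpha_n-1,\qquad Dh_n=s(f_nh_n-f_{n-1}h_{n-1}),\tag{6.1}$$
where $J_n=h_n-sf_n$, $\prod f_n=1$ and $\sum h_n=\ell a$. That derivation uses only confluent cases of (2.2), so it applies to local solutions. With $\Psi_n=k^n\phi_n$, the $z$-equation is [T12, Sect. 3.5]
$$k\partial_k\phi_n=(d_{n+1}-d_n)\phi_n+sk\phi_{n+1}+\frac1{1-k^\ell}\sum_{j=1}^{\ell}\frac{k^jh_{n+j+1}}{f_{n+1}\cdots f_{n+j}}\,\phi_{n+j}.\tag{6.2}$$

**Proposition 6.1.** *If $a\notin\mathbb Z$, every solution of (6.1) holomorphic at $s_0$ comes from a regular, homogeneous and periodic local solution of the modified KP hierarchy.*

*Proof.* We check that (6.2) at $s=s_0$ is of type $\xi^0$. Conditions (a) and (c) are clear.

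The residue at $z=1$ has rank one and trace $-a$. Its image is spanned by $(f_1\cdots f_n)_n$, and its diagonal entries are $-h_{n+1}/\ell$. As $a\notin\mathbb Z$, there is a solution $(*)$ with exponents $(-a,0,\dots,0)$.

At $k=\infty$ the coefficient matrix of (6.2) is
$$s_0k\,\Pi+\operatorname{diag}(d_{n+1}-d_n-h_{n+1})+O(1/k),$$
where $\Pi$ is the cyclic shift. The eigenvalues of $\Pi$ are simple, and $(1,\dots,1)$ is a left and right eigenvector for the eigenvalue $1$. The mean of the diagonal term is $-a$. So there is a formal solution $\phi_n=(1+O(1/k))k^{-a}e^{s_0k}$, which proves (b).

Theorem 4.2, with no parameters, gives a local solution having this $z$-equation at $s_0$. Its vector $(\chi_n(1))_n$ spans the image of the residue at $z=1$. The values $f_n(s_0)$, $h_n(s_0)$ and $\alpha_n$ are therefore recovered from that image, the diagonal of the residue and (3.2). They are the given ones, and uniqueness for (6.1) finishes the proof. □

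### 6.2 Degenerate chains

Put $F_i=sf_i+h_{i+1}$. From (6.1),
$$DF_i=s(f_{i+1}-f_i)F_i+s\alpha_if_i.$$
So for any set $I\subset\mathbb Z/\ell\mathbb Z$ of pairwise non-adjacent sites, the conditions
$$\alpha_i=0,\qquad F_i=0\qquad(i\in I)\tag{6.3}$$
are preserved by the flow.

These conditions are natural for the hierarchy. By [T12, Sect. 3.3], $F_i$ is a non-zero multiple of $\alpha_i\hat\sigma_i\sigma_i$, where $\hat\sigma_i$ is the τ-function obtained by interchanging two vertex operators. Whenever that function exists, $\alpha_i=0$ already forces $F_i=0$.

Divide $\mathbb Z/\ell\mathbb Z$ into the pairs $\{i,i+1\}$, $i\in I$, and the remaining singletons. Number these blocks cyclically by $j$. Let $w_j$ be the product of the $f_n$ over the $j$th block, and let $K_j$ and $\beta_j$ be the sums of the $h_n$ and of the $\alpha_n-1$ over it.

**Theorem 6.2.** *On the locus (6.3), the chain reduces to the closed system*
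$$D\log w_j=L_j-L_{j+1}+\beta_j,\qquad DK_j=N_j-N_{j-1},\tag{6.4}$$
*with $\prod w_j=1$ and $\sum K_j=\ell a$, where*
$$(L_j,N_j)=\begin{cases}(K_j-sw_j,\ sw_jK_j)&\text{for a singleton},\\ (K_j,\ -s^2w_j)&\text{for a pair}.\end{cases}$$
*If $a\notin\mathbb Z$, every solution of (6.4) holomorphic at $s_0$ comes from the modified KP hierarchy.*

*Proof.* Sum (6.1) over a block. This gives (6.4), with $L_j$ equal to $J_n$ at the first element of the block and $N_j$ equal to $sf_nh_n$ at the last. For a pair, $h_{i+1}=-sf_i$ gives $J_i=K_j$ and $sf_{i+1}h_{i+1}=-s^2w_j$.

Conversely, let initial values of $w_j,K_j$ at $s_0$ be given. For each pair take
$$f_i=1,\qquad f_{i+1}=w_j,\qquad h_{i+1}=-s_0,\qquad h_i=K_j+s_0.$$
Together with the singletons, these are initial values for (6.1) satisfying (6.3). Apply Proposition 6.1. □

### 6.3 Example: periods three and four

Write the third Painlevé equation as
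$$\Bigl(X\frac d{dX}\Bigr)^2\log q=X\Bigl(\alpha q+\frac\beta q\Bigr)+X^2\Bigl(\gamma q^2+\frac\delta{q^2}\Bigr).$$
It is of type $D_7^{(1)}$ if $\delta=0$ and $\beta\gamma\ne0$, up to $q\mapsto1/q$. It is of type $D_8^{(1)}$ if $\gamma=\delta=0$ and $\alpha\beta\ne0$; see [OKSO]. In each case two of the non-zero coefficients can be normalized by scaling $q$ and $X$.

Let $\ell=3$ and $I=\{1\}$. For $u=sf_0$, $K=h_0$ and $c=\alpha_0-3a$, the system (6.4) becomes
$$D\log u=2K-u+c,\qquad DK=uK+s^3/u.$$
Eliminating $K$ gives $D^2\log u=u^2-cu+2s^3/u$. Hence $q=s^{-1/2}f_0$, as a function of $X=\frac23s^{3/2}$, solves $P_{\rm III}$ with
$$(\alpha,\beta,\gamma,\delta)=\bigl(-\tfrac23c,\ \tfrac43,\ 1,\ 0\bigr).$$
This is the general equation of type $D_7^{(1)}$. Every value of $c$ is attained with $a=1/2$.

Let $\ell=4$ and $I=\{1,3\}$. For $q=f_1f_2$, the system (6.4) gives $D^2\log q=-2s^2(q-q^{-1})$. With $X=s^2$ this is $P_{\rm III}$ with
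$$(\alpha,\beta,\gamma,\delta)=\bigl(-\tfrac12,\ \tfrac12,\ 0,\ 0\bigr),$$
which is of type $D_8^{(1)}$.

In both cases a solution $q$ determines $K$ through the first equation of (6.4). By Theorem 6.2 with $a=1/2$, every solution is therefore obtained. This proves Theorem 1.1(iii).

**Remark 6.3.** For larger $\ell$, the system (6.4) gives higher order analogues of both equations. If all the blocks are pairs, it gives the radial periodic Toda equation
$$D^2\log w_j=s^2(w_{j+1}-2w_j+w_{j-1}).$$

## References

[ASY] V. E. Adler, A. B. Shabat, R. I. Yamilov, Symmetry approach to the integrability problem, Theoret. Math. Phys. 125 (2000), 1603–1661.

[BBE] M. Bergère, G. Borot, B. Eynard, Rational differential systems, loop equations, and application to the q-th reductions of KP, arXiv:1312.4237.

[BR] M. Bertola, G. Ruzza, The Kontsevich–Penner matrix integral, isomonodromic tau functions and open intersection numbers, arXiv:1711.03360.

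[CGL] M. Cafasso, P. Gavrylenko, O. Lisovyy, Tau functions as Widom constants, arXiv:1712.08546.

[FS] K. Fuji, T. Suzuki, Drinfeld–Sokolov hierarchies of type A and fourth order Painlevé systems, arXiv:0904.3434.

[JM] M. Jimbo, T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. III, Physica D 4 (1981), 26–46.

[JMU] M. Jimbo, T. Miwa, K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. I, Physica D 2 (1981), 306–352.

[KNS] H. Kawakami, A. Nakamura, H. Sakai, Degeneration scheme of 4-dimensional Painlevé-type equations, arXiv:1209.3836.

[LWZ] S.-Q. Liu, C.-Z. Wu, Y. Zhang, Virasoro constraints for Drinfeld–Sokolov hierarchies and equations of Painlevé type, arXiv:1908.06707.

[Mi] T. Miwa, On Hirota's difference equations, Proc. Japan Acad. Ser. A 58 (1982), 9–12.

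[Mu] M. Murata, Two-component soliton systems and the Painlevé equations, arXiv:nlin/0604001.

[OKSO] Y. Ohyama, H. Kawamuko, H. Sakai, K. Okamoto, Studies on the Painlevé equations V, J. Math. Sci. Univ. Tokyo 13 (2006), 145–204.

[SW] G. Segal, G. Wilson, Loop groups and equations of KdV type, Publ. Math. IHÉS 61 (1985), 5–65.

[Su] T. Suzuki, Poisson structures for a similarity reduction of the Drinfeld–Sokolov hierarchy of type A, arXiv:2608.15484.

[T04] T. Tsuda, Universal characters and an extension of the KP hierarchy, Comm. Math. Phys. 248 (2004), 501–526.

[T12] T. Tsuda, From KP/UC hierarchies to Painlevé equations, arXiv:1004.1347.

[T14] T. Tsuda, UC hierarchy and monodromy preserving deformation, arXiv:1007.3450.
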